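\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bu}{\mathbf u}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ultrafunctionals of arbitrary growth]{Fourier transformation of ultrafunctionals of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized function space $\cH^\Omega_M(\R^k)$ is associated with every pair of Young functions $\Omega,M$, and an explicit Fourier isomorphism of this space onto $\cH^{M_*}_{\Omega_*}(\R^k)$ is constructed. No test functions and no assumptions on the pair are needed. Smirnov's isomorphism between ultrafunctionals and Sato's hyperfunctions is the case $\Omega(s)=M(s)=s$. His conjecture on extending that isomorphism to Gurevich spaces is settled. It is false in general, and the pairs for which each of its four assertions holds are determined. All four assertions are proved, in the whole conjectured range, for the spaces $\cH^\Omega_M(\R^k)$, which coincide with Smirnov's spaces whenever the latter are nonzero.
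\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Fourier transform of a generalized function is normally defined by transposition, and this method breaks down when there are no nonzero test functions. The best known instance is the space $\mathcal B(\R^k)$ of Sato's hyperfunctions, whose Fourier image ought to be dual to the trivial Gelfand--Shilov space $S^0_1(\R^k)$. Smirnov~\cite{Sm05} found a substitute for this dual. Building on Soloviev's theory of carrier cones~\cite{Sol1,Sol2}, he glued the duals of the nontrivial spaces $S^0_1(K)$ over proper cones $K$ into a space $\cU(\R^k)$ of \emph{ultrafunctionals}. His main theorem says that the Fourier transformation is an isomorphism $\cU(\R^k)\to\mathcal B(\R^k)$. Our purpose is to extend this theorem from linear weights to arbitrary Young functions.

The natural setting is that of the Gurevich spaces $W^\Omega_M(\R^k)$, see~\cite{GS}. They consist of entire functions with $|f(x+iy)|\le C\exp(\Omega(B|y|)-M(|x|/A))$, and $S^0_1$ corresponds to $\Omega(s)=M(s)=s$. Gluing over proper cones gives a space $\cU^\Omega_M(\R^k)$. Smirnov conjectured~\cite[Hypothesis~7.3]{Sm05} that if $M(s)\le\Omega(as)$ for some $a$, then this space is nonzero, equals the dual of $W^\Omega_M(\R^k)$ when the latter is nontrivial, admits a theory of carrier cones, and is Fourier-isomorphic to $\cU^{M_*}_{\Omega_*}(\R^k)$. Here the star denotes Young conjugation. He later developed the theory of carrier cones for nontrivial $W^\Omega_M(\R^k)$~\cite{Sm07}, which yields the second assertion. As far as we know, trivial Gurevich spaces have been treated only for linear weights. There are many others; see Neyt~\cite{Neyt} for recent nontriviality criteria and Debrouwere and Vindas~\cite{DV} for the related spaces of functions analytic in strips.

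We show that $\cU^\Omega_M(\R^k)$ is nonzero exactly when
\begin{equation}\label{C}
\int_1^\Lambda\Omega^{-1}(t)\,\frac{\mathrm{d}t}{t}=O\bigl(M^{-1}(\Lambda)\bigr),\qquad\Lambda\to\infty .
\end{equation}
For $\Omega(s)=M(s)=e^s-1-s$, three of the four conjectured assertions fail. We therefore replace gluing by a construction that uses no test functions at all. The space $\cH^\Omega_M(\R^k)$ is a projective limit of weighted spaces of smooth functions on $\C^k$ taken modulo the ranges of the Cauchy--Riemann operators. Our main theorem gives a Fourier isomorphism $\cH^\Omega_M(\R^k)\to\cH^{M_*}_{\Omega_*}(\R^k)$ for \emph{every} pair of Young functions, infinite values being allowed. Throughout the range of the conjecture, $\cH^\Omega_M(\R^k)$ is nonzero and has all the conjectured localization properties. It equals $\cU^\Omega_M(\R^k)$ under~\eqref{C}, and for linear weights we recover Smirnov's isomorphism, with a new proof.

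Representing functionals by $\db$-cohomology classes is the idea of Serre duality; for hyperfunctions, see~\cite{HIS}. Laplace transforms of entire functions with concave-convex bounds were studied by H\"ormander~\cite{H97}. The closest cohomological result is the Laplace isomorphism of Kashiwara and Schapira~\cite{KS}, which applies to weighted Dolbeault complexes under subanalyticity assumptions on the weights. Our proof is elementary and needs no such assumptions. It introduces auxiliary real variables, somewhat as in the smoothly parameterized \v Cech cohomology used in~\cite{GI}. Localization requires another tool, because the plurisubharmonic weights on which~\cite{Sol2,Sm07} rely are no longer available. We use the integral formulas of Berndtsson and Andersson~\cite{BA} with a section that is holomorphic near the real directions.

Section~\ref{s2} recalls the conjecture and some facts about projective limits. The main results are stated in Section~\ref{s3}. The Fourier isomorphism is established in Section~\ref{s4} and the localization properties in Section~\ref{s5}. In Section~\ref{s6}, the new spaces are compared with duals of test function spaces, and Section~\ref{s7} contains closing remarks. The construction of a subharmonic function and the comparison with hyperfunctions are deferred to Appendices~\ref{appA} and~\ref{appB}.

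\section{Gurevich spaces over cones}\label{s2}

We write $z=x+iy$ and $\zeta=\xi+i\eta$ for points of $\C^k$ and set $z\cdot\zeta=\sum z_j\zeta_j$, $z^2=z\cdot z$, and $\db_j=\partial/\partial\bar z_j$. Norms are Euclidean, $\lambda$ is the Lebesgue measure on $\C^k$, and $\delta_U(x)$ is the distance from $x$ to $U\subset\R^k$. The positive constants $c,C$ may change from line to line. Cones are nonempty. A closed cone $K$ is \emph{proper} if some linear form is positive on $K\setminus\{0\}$.

A \emph{Young function} is a convex lower semicontinuous function $\Omega\colon[0,\infty)\to[0,\infty]$ with $\Omega(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Its conjugate $\Omega_*(s)=\sup_{t\ge0}(st-\Omega(t))$ is a Young function, and $\Omega_{**}=\Omega$. The ratio $\Omega(s)/s$ is nondecreasing, and we often use without mention that
\[
\Omega(s)+\Omega(t)\le\Omega(s+t)\le\Omega(2s)+\Omega(2t),\qquad\Omega(s)\ge cs-C .
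\]
A pair $(\Omega,M)$ of Young functions is called \emph{admissible} if both are finite and
\begin{equation}\label{adm}
M(s)\le\Omega(as)+C,\qquad s\ge0,
\end{equation}
for some integer $a\ge1$. All pairs covered by Smirnov's conjecture are admissible. If $(\Omega,M)$ is admissible and $M$ is \emph{superlinear}, i.e., $M(s)/s\to\infty$, then $(M_*,\Omega_*)$ is admissible too.

The sets $K^{(n)}=\{0\}\cup\{x:\delta_K(x)<|x|/n\}$, $n=1,2,\dots$, form a base of conic neighborhoods of a closed cone $K$. The triangle inequality gives
\begin{equation}\label{sep}
\delta_{K^{(2n)}}(x)\ge|x|/3n,\qquad x\notin K^{(n)} .
\end{equation}
For an admissible pair, put
\[
\phi_{K,n}(z)=M(|x|/n)-\Omega(n\delta_{K^{(n)}}(x))-\Omega(n|y|).
\]
The next definition is equivalent to those in~\cite[Sec.~7]{Sm05}.

\begin{defn}
Let $X_n(K)$ be the Banach space of entire functions $f$ with $\sup|f|e^{\phi_{K,n}}<\infty$, let $W^\Omega_M(K)=\varinjlim X_n(K)$, and let $W'^\Omega_M(K)=\varprojlim X_n(K)'$ be its dual. The space $\cU^\Omega_M(K)$ is the inductive limit of the vector spaces $W'^\Omega_M(K')$ over the set $\mathcal P(K)$ of proper closed cones $K'\subset K$. This set is ordered by inclusion and need not be directed.
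\end{defn}

Let $\mathcal X$ be an inductive system of vector spaces indexed by the closed cones. An element of $\mathcal X(\R^k)$ is \emph{carried} by $K$ if it lies in the image of $\mathcal X(K)$. We call $\mathcal X$ \emph{localizable} if
\begin{enumerate}
\item[(L1)] all mappings $\mathcal X(K)\to\mathcal X(K')$, $K\subset K'$, are injective;
\item[(L2)] the intersection of any family of cones carrying an element also carries it;
\item[(L3)] an element carried by $K_1\cup K_2$ is a sum of elements carried by $K_1$ and by $K_2$.
\end{enumerate}
By~\cite[Lemma~5.4]{Sm05}, for such a system the canonical mapping
\begin{equation}\label{glue}
\varinjlim\nolimits_{K'\in\mathcal P(K)}\mathcal X(K')\to\mathcal X(K)
\end{equation}
is bijective for every $K$. Smirnov's conjecture consists of four assertions:
\begin{enumerate}
\item[(H1)] $\cU^\Omega_M(\R^k)\ne0$;
\item[(H2)] if $W^\Omega_M(\R^k)\ne0$, then $\cU^\Omega_M(\R^k)\simeq W'^\Omega_M(\R^k)$ canonically;
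\item[(H3)] the system $\cU^\Omega_M$ is localizable;
\item[(H4)] there is a canonical Fourier isomorphism $\cU^\Omega_M(\R^k)\to\cU^{M_*}_{\Omega_*}(\R^k)$.
\end{enumerate}
The last space is defined only for superlinear $M$, since otherwise $M_*$ takes infinite values.

We shall work with projective sequences of vector spaces $A_n$. Such a sequence is \emph{negligible} if for each $n$ some linking mapping $A_m\to A_n$ is zero. A morphism $f_n\colon A_n\to B_n$ is an \emph{equivalence} if its kernels and cokernels form negligible sequences. Compositions of equivalences are equivalences. An equivalence induces an isomorphism of projective limits: the $n$th component of the preimage of $(b_m)$ is found by lifting $b_m$ to $A_m$ for large $m$ and mapping the result to $A_n$.

Suppose that operators $T_1,\dots,T_r$ act on both sequences and commute with an equivalence $f$. Then $A_n/\sum T_jA_n\to B_n/\sum T_jB_n$ is also an equivalence. This is clear for cokernels. If $f(a)=\sum T_jb_j$, then after lowering the index we have $b_j=f(a_j)$, and after lowering it again $a=\sum T_ja_j$.

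Two sequences of function spaces \emph{interlace} if each term of either contains the restrictions of all sufficiently late terms of the other. They can then be substituted for one another in all these statements. Finally, we recall the Mittag-Leffler lemma.

\begin{lem}\label{ML}
Let $F_1\supset F_2\supset\cdots$ be continuously embedded Fr\'echet spaces with a common dense subspace. For any $w_n\in F_n$, there are $g_n\in F_n$ with $w_n=g_{n+1}-g_n$.
\end{lem}

\begin{proof}
Choose $c_l$ in the dense subspace so close to $w_l$ that $\sum_{l\ge n}(w_l-c_l)$ converges in $F_n$ for each $n$. Then take $g_n=\sum_{l<n}c_l-\sum_{l\ge n}(w_l-c_l)$.
\end{proof}

\section{Definitions and statements of main results}\label{s3}

Let $G\subset\R^d$ be open and $\phi\colon G\to[-\infty,\infty)$. We denote by $\cS(\phi)$ the space of $u\in C^\infty(G)$ such that
\[
|\partial^\alpha u(p)|\le C_{\alpha,N}(1+|p|)^{-N}e^{\phi(p)}\quad\text{for all }\alpha,N .
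\]
If $\phi$ is locally bounded on $G=\R^d$, this is a Fr\'echet space, and cutting off at infinity shows that $C_0^\infty$ is dense in it. For a vector $v=(v_1,\dots,v_k)$ of functions on $\C^k$, we write $\dv v=\sum\db_jv_j$.

\begin{defn}
Let $\Omega$ and $M$ be any Young functions. Let $E_n$ be the space $\cS(M(|x|/n)-\Omega(n|y|))$ on the interior of the set $\{z:M(|x|/n)<\infty\}$. We put
\[
H_n=E_n/\dv E_n^k,\qquad\cH^\Omega_M(\R^k)=\varprojlim H_n,
\]
the linking mappings being induced by restriction. If the pair is admissible and $K$ is a closed cone, then $H_n(K)$ and $\cH^\Omega_M(K)$ are obtained in the same way from $E_n(K)=\cS(\phi_{K,n})$.
\end{defn}

These spaces are given no topology. The components of an element $\bu$ are denoted by $\bu_n$. Multiplication by $z_j$ and differentiation in $x_j$ commute with $\dv$ and therefore act on $\cH^\Omega_M(\R^k)$.

To define the Fourier transformation, we introduce the spaces
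\begin{align*}
D_n&=\cS\bigl(x\cdot\eta-M_*(n|\eta|)-\Omega(n|y|)\bigr)\quad\text{on }\C^k_z\times\R^k_\eta,\\
Q_n&=D_n\Big/\sum\nolimits_j\bigl(\db_jD_n+\partial_{\eta_j}D_n\bigr),
\end{align*}
and for $U\in D_n$ we set
\[
\pi U(z)=\int U(z,\eta)\dd\eta,\qquad
\hat\pi U(\xi+i\eta)=\int U(z,\eta)e^{iz\cdot(\xi+i\eta)}\dd\lambda(z).
\]

\begin{thm}\label{tF}
For any Young functions $\Omega$ and $M$, the operators $\pi$ and $\hat\pi$ induce equivalences from $(Q_n)$ to the sequences $(H_n)$ of the pairs $(\Omega,M)$ and $(M_*,\Omega_*)$ respectively. Consequently,
\[
\cF=\hat\pi\pi^{-1}\colon\cH^\Omega_M(\R^k)\to\cH^{M_*}_{\Omega_*}(\R^k)
\]
is an isomorphism. It satisfies $\cF\partial_{x_j}=-i\zeta_j\cF$ and $\cF z_j=-i\partial_{\xi_j}\cF$.
\end{thm}

Thus, $\bu_m$ always has a representative $\pi U$ with $U\in D_m$, and if $m$ is large enough in terms of $n$, then $\hat\pi U$ represents $(\cF\bu)_n$.

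\begin{thm}\label{tL}
For every admissible pair, the system $\cH^\Omega_M$ is localizable. Every closed cone is the smallest carrier cone of some nonzero element of $\cH^\Omega_M(\R^k)$.
\end{thm}

The pairing $\int uf\dd\lambda$ between $E_n(K)$ and $X_n(K)$ vanishes for $u\in\dv E_n(K)^k$. It defines mappings $j_K\colon\cH^\Omega_M(K)\to W'^\Omega_M(K)$ compatible with inclusions of cones.

\begin{thm}\label{tW}
Let $(\Omega,M)$ be admissible.
\begin{enumerate}
\item[(a)] If $W^\Omega_M(\R^k)\ne0$, then $j_K$ is bijective for every closed cone $K$.
\item[(b)] If \eqref{C} holds, then $j_K$ is bijective for every proper closed cone. These mappings induce isomorphisms $\cH^\Omega_M(K)\simeq\cU^\Omega_M(K)$ for all closed cones.
\item[(c)] If \eqref{C} fails, then $W^\Omega_M(K)=0$ for every closed cone $K\ne\{0\}$.
\end{enumerate}
\end{thm}

The operator $\cF$ agrees with the definition by transposition. Indeed, let the pair be admissible, $M$ be superlinear, and $g\in W^{M_*}_{\Omega_*}(\R^k)$. The integral $\hat g(z)=\int g(\zeta)e^{iz\cdot\zeta}\dd\xi$ does not depend on $\eta$, and optimizing over $\eta$ shows that $\hat g\in W^\Omega_M(\R^k)$. For $U\in D_m$ with $m$ large, Young's inequality makes $U(z,\eta)e^{iz\cdot\zeta}g(\zeta)$ integrable in $(z,\zeta)$. Hence $\int g\,\hat\pi U\dd\lambda=\int\hat g\,\pi U\dd\lambda$, that is,
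\[
(j_{\R^k}\cF\bu)(g)=(j_{\R^k}\bu)(\hat g).
\]

Theorems~\ref{tF}, \ref{tL}, and~\ref{tW}(a) show that (H1)--(H4) hold for all admissible pairs once $\cU$ is replaced by $\cH$. For the conjecture in its original form, we obtain the following answer.

\begin{cor}\label{cH}
Let $(\Omega,M)$ be admissible. Assertion {\rm(H2)} is always true. Each of {\rm(H1)} and {\rm(H3)} is equivalent to~\eqref{C}. For superlinear $M$, assertion {\rm(H4)} is true if both pairs $(\Omega,M)$ and $(M_*,\Omega_*)$ satisfy~\eqref{C} and false if exactly one does. If neither does, both spaces in {\rm(H4)} are zero.
\end{cor}

\begin{proof}
Suppose \eqref{C} fails. The mapping $W'^\Omega_M(\{0\})\to\cU^\Omega_M(\R^k)$ factors through the space over a ray, so Theorem~\ref{tW}(c) gives $\cU^\Omega_M(\R^k)=0$. But $\cU^\Omega_M(\{0\})\ne0$, because $1\in W^\Omega_M(\{0\})$ by~\eqref{adm}. Thus (H1) and (L1) fail, while (H2) is vacuous. If \eqref{C} holds, then $\cU^\Omega_M\simeq\cH^\Omega_M$, and the remaining claims follow from the three theorems.
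\end{proof}

\begin{rem}\label{rex}
Put $r_j=M^{-1}(2^j)$ and $h_j=\Omega^{-1}(2^j)$ for $j\ge0$. Since $r_j<r_{j+1}\le2r_j$ and $h_j<h_{j+1}\le2h_j$, condition~\eqref{C} is equivalent to
\begin{equation}\label{Cd}
h_0+\dots+h_j\le Cr_j,\qquad j\ge0 .
\end{equation}
For $\Omega=M$, this means that $r_{j+\nu}\ge2r_j$ for some $\nu$ and all $j$, i.e., that $M(2s)=O(M(s))$ at infinity. This fails for $M(s)=e^s-1-s$ and holds for $M_*(s)=(1+s)\log(1+s)-s$. Hence (H1), (H3), and (H4) are all false for $\Omega(s)=M(s)=e^s-1-s$.
\end{rem}

Now let $\Omega(s)=M(s)=s$. Then \eqref{C} holds, so $\cH^\Omega_M(\R^k)$ is the space $\cU(\R^k)$ of ultrafunctionals. The conjugate function $\iota$ equals $0$ on $[0,1]$ and $\infty$ elsewhere. In~\cite{Sm05}, the Fourier transform of an ultrafunctional carried by a proper convex cone is defined as the boundary value of its Laplace transform, i.e., of its value on $e^{iz\cdot\zeta}$ regarded as a function of $\zeta$. The definition is extended to $\cU(\R^k)$ by linearity.

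\begin{thm}\label{tB}
There is a canonical isomorphism $\cH^\iota_\iota(\R^k)\simeq\mathcal B(\R^k)$ under which the operator $\cF$ for $\Omega(s)=M(s)=s$ becomes the Fourier transformation of~\cite{Sm05}.
\end{thm}

The main theorem of~\cite{Sm05} is therefore a special case of Theorem~\ref{tF}.

\section{The Fourier isomorphism}\label{s4}

In this section, $\Omega$ and $M$ are arbitrary Young functions. The inequality $x\cdot\eta-M_*(n|\eta|)\le M(|x|/n)$ shows that $\pi$ maps $D_n$ to $E_n$. It commutes with $\db_j$ and annihilates $\partial_{\eta_j}D_n$.

\begin{lem}\label{lpi}
The induced morphism $\pi\colon Q_n\to H_n$ is an equivalence.
\end{lem}

\begin{proof}
Let $b=\sup\{s:M(s)<\infty\}$ and $p_n(s,t)=st-M_*(n|t|)$ for $s,t\in\R$. For $0\le l\le k$, consider the space
\[
D^l_n=\cS\Bigl(\sum_{j\le l}M(|x_j|/n)+\sum_{j>l}p_n(x_j,\eta_j)-\sum_j\Omega(n|y_j|)\Bigr)
\]
of functions of $z,\eta_{l+1},\dots,\eta_k$ defined for $|x_1|,\dots,|x_l|<nb$. Every Young function satisfies $\Omega(|y|/k)\le\sum\Omega(|y_j|)\le\Omega(k|y|)$. So $(D^0_n)$ interlaces with $(D_n)$, and $(D^k_n)$ with $(E_n)$. Integration in $\eta_l$ commutes with all $\db_j$ and with $\partial_{\eta_j}$ for $j>l$. By Section~\ref{s2}, it is enough to prove that it gives an equivalence
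\[
D^{l-1}_n/\partial_{\eta_l}D^{l-1}_n\to D^l_n .
\]
All variables except $x_l$ and $\eta_l$ are now parameters, and their part of the weight decreases with $n$. We suppress them and write $x,\eta$ for $x_l,\eta_l$.

\emph{Kernels.} Let $m=2n$, $U\in D^{l-1}_m$, and $\int U\dd\eta=0$ for $|x|<mb$. Set
\[
V(x,\eta)=\int_{-\infty}^\eta U(x,t)\dd t\quad(x>-mb),\qquad
V(x,\eta)=-\int_\eta^\infty U(x,t)\dd t\quad(x<mb).
\]
In each case, $p_m(x,t)$ is bounded above on the half-line of integration, locally uniformly in $(x,\eta)$. The two formulas agree where both apply, so $V$ is smooth and $\partial_\eta V=U$.

Since $p_m(x,\cdot)$ is concave, we have $p_m(x,t)\le p_m(x,\eta)$ on at least one of the two half-lines with endpoint $\eta$. If $|x|<mb$, we may use either formula. If $x\ge mb$, then $p_m(x,\cdot)$ is nondecreasing because $M_*$ is $b$-Lipschitz, so the left half-line has this property. The case $x\le-mb$ is symmetric. Hence all derivatives of $V$ are $O(e^{p_m})$, with additional rapid decrease in the variables other than $\eta$. As $p_m\le p_n-c|\eta|+C$, we get $V\in D^{l-1}_n$.

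\emph{Cokernels.} Given $n$ and $u\in D^l_m$ with $m$ large, we need $U\in D^{l-1}_n$ such that $\int U\dd\eta=u$ for $|x|<nb$. Let $\omega\in C_0^\infty(-\varepsilon,\varepsilon)$ have integral $1$. If $b<\infty$, then $M_*$ is finite. We can then take $m=2n$ and $U=u\chi(x)\omega(\eta)$, where $\chi\in C_0^\infty(-mb,mb)$ equals $1$ on $(-nb,nb)$.

Let $b=\infty$. Choose $q\ge2n$ with $M_*(qs)\ge M_*(2ns)+2s-C$. Take $\varepsilon$ so small that $M_*(2n\varepsilon)<\infty$ and $M(s/2q)\ge\varepsilon s-C$. Since $M_{**}=M$, for each $\nu\in\mathbb Z$ there is $t_\nu$ with $p_q(\nu,t_\nu)\ge M(|\nu|/q)-1$. For $|x-\nu|<1$ and $|\eta-t_\nu|<\varepsilon$, we have
\begin{align*}
p_n(x,\eta)&\ge\nu t_\nu-|t_\nu|-\varepsilon|\nu|-M_*(2n|t_\nu|)-C\\
&\ge M(|\nu|/q)-\varepsilon|\nu|+|t_\nu|-C\ge M(|x|/4q)+|\eta|-C .
\end{align*}
Let $\chi\in C_0^\infty(-1,1)$ satisfy $\sum_\nu\chi(x-\nu)=1$. Then $m=4q$ and $U=u\sum_\nu\chi(x-\nu)\omega(\eta-t_\nu)$ are as required.
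\end{proof}

\begin{proof}[Proof of Theorem~\ref{tF}]
For $U\in D_n$, set
\[
\Phi U(\zeta,y)=\int U(z,\eta)e^{iz\cdot\zeta}\dd x=e^{-y\cdot\zeta}\int e^{-x\cdot\eta}U(z,\eta)\,e^{ix\cdot\xi}\dd x .
\]
Let $\theta=-M_*(n|\eta|)-\Omega(n|y|)$. Multiplication by $e^{-x\cdot\eta}$ maps $D_n$ bijectively onto $\cS(\theta)$, since its derivatives contribute only polynomial factors. The weight $\theta$ does not depend on $x$, so the ordinary Fourier transformation in $x$ is an automorphism of $\cS(\theta)$. Thus $\Phi$ is a bijection of $D_n$ onto $\cS(\theta-y\cdot\xi)$. After the reflection $y\to-y$, this is exactly the space $D_n$ of the pair $(M_*,\Omega_*)$, with complex variable $\zeta$ and auxiliary variable $y$.

Since $e^{iz\cdot\zeta}$ is holomorphic in both variables, we have
\[
2\Phi\frac{\partial U}{\partial\bar z_j}=i\frac{\partial\Phi U}{\partial y_j},\qquad
i\Phi\frac{\partial U}{\partial\eta_j}=2\frac{\partial\Phi U}{\partial\bar\zeta_j}.
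\]
So $\Phi$ interchanges the two groups of relations and identifies the spaces $Q_n$ of the two pairs. Moreover, $\hat\pi U=\int\Phi U\dd y$, so $\hat\pi$ becomes the operator $\pi$ of the pair $(M_*,\Omega_*)$. It remains to apply Lemma~\ref{lpi} to both pairs and to note that $\hat\pi\partial_{x_j}=-i\zeta_j\hat\pi$ and $\hat\pi z_j=-i\partial_{\xi_j}\hat\pi$.
\end{proof}

\section{Carrier cones}\label{s5}

In this section and the next, the pair $(\Omega,M)$ is admissible. We have
\begin{equation}\label{shift}
\phi_{K,2n}(z)\le\phi_{K,n}(z)-c|z|+C,\qquad\sup_{|t|\le1}\phi_{K,2n}(z+t)\le\phi_{K,n}(z)+C .
\end{equation}
Let $\psi_{K,n}(z)$ equal $M(|x|/n)-\Omega(n|y|)$ for $x\in K^{(n)}$ and $-\Omega(n|z|)$ otherwise. By \eqref{adm} and~\eqref{sep},
\begin{equation}\label{psi}
\psi_{K,2n}\le\phi_{K,n},\qquad\phi_{K,m}\le\psi_{K,n}+C\quad\text{for }m\ge6n(n+a).
\end{equation}
Fix a radial function $\rho_1\in C_0^\infty(\C)$ with integral $1$, supported in the disc of radius $1/k$, and let $\rho(z)=\prod\rho_1(z_j)$. Then $f*\rho=f$ for entire $f$. Fix also $\chi_0\in C_0^\infty(\C^k)$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$.

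\begin{lem}\label{lreg}
If $ge^{-\phi_{K,4n}}$ is in $L^2$ or $L^\infty$, then $g*\rho\in E_n(K)$. If $u\in E_{4n}(K)$ equals $\dv v$ in the sense of distributions, where $ve^{-\phi_{K,4n}}$ is in $L^2$ or $L^\infty$, then $u\in\dv E_n(K)^k$.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{shift}. The integrable function $(\delta-\rho_1)*(\pi z)^{-1}$ on $\C$ vanishes for $|z|>1/k$ by the mean value property. Telescoping gives $\delta-\rho=\dv\mu$ for a vector $\mu$ of finite measures supported in the unit ball. Therefore $u=\dv(v*\rho+u*\mu)$, and \eqref{shift} applies again.
\end{proof}

\begin{lem}\label{ltau}
For every $p$, there are $p'$ and a smooth mapping $\tau\colon\R^k\to\R^k$ such that
\[
(1+|\tau'(y)|)^ke^{\tau(y)\cdot(y'-y)}\le Ce^{\Omega(p'|y'|)-\Omega(p|y|)},\qquad y,y'\in\R^k .
\]
\end{lem}

\begin{proof}
The function $\omega(r)=\Omega(4pr)/r$ is nondecreasing and eventually positive. For large $r$, define $1/\beta(r)$ as the average of $1/\omega$ over $[r,r+1]$ against a fixed smooth bump. Then $\omega(r)\le\beta(r)\le\omega(r+1)$. The derivative of $1/\beta$ is bounded, so $|\beta'|\le C\beta^2$. Put $\tau(y)=\beta(|y|)y/|y|$ for large $|y|$ and extend $\tau$ smoothly.

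For large $|y|$, we have $(1+|\tau'|)^k\le Ce^{\beta|y|/4}$. Treating the cases $|y'|\le|y|/2$ and $|y'|>|y|/2$ separately, we also get $\beta|y'|\le\beta|y|/2+|y'|\omega(4|y'|)$. The left-hand side is thus at most $C\exp(\Omega(16p|y'|)-\beta|y|/4)$, and $\beta|y|/4\ge\Omega(p|y|)$. For bounded $y$, it suffices to increase $p'$.
\end{proof}

The following lemma is the analytic core of Theorem~\ref{tL}. It takes the place of the density theorems for test functions.

\begin{lem}\label{lkey}
For every closed cone $K$, the kernels of the mappings $H_n(K)\to H_n$ form a negligible sequence.
\end{lem}

\begin{proof}
Fix $n$. Let $v\in E_m^k$ and $u=\dv v\in E_m(K)$. By Lemma~\ref{lreg} and~\eqref{psi}, it suffices to find, for $m$ large enough in terms of $n$, a measurable $\tilde v$ with
\begin{equation}\label{goal}
\dv\tilde v=u,\qquad|\tilde v|\le Ce^{\psi_{K,n}} .
\end{equation}
Take $\tau$ and $p'$ from Lemma~\ref{ltau} with $p=64n(n+a)$. For $w=x'+iy'$, put
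\[
g_0(w)=|u(w)|e^{\Omega(p'|y'|)},\qquad g(w)=(|u(w)|+|v(w)|)e^{\Omega(p'|y'|)} .
\]
Let $N\ge68n$ be an integer, to be chosen in terms of $n$ and $a$. By \eqref{adm} and~\eqref{psi}, for large $m$ we have
\begin{equation}\label{g}
\begin{aligned}
g(w)&\le Ce^{M(|w|/N)}&&\text{for all }w,\\
g(w)&\le Ce^{-\Omega(N|w|)}&&\text{if }|y'|\ge|w|/N,\\
g_0(w)&\le Ce^{-\Omega(N|w|)}&&\text{if }x'\notin K^{(2n)}.
\end{aligned}
\end{equation}

\emph{Step 1. An integral formula.} Let $t=z-w$ and $\Gamma=\{t:|\mathrm{Im}\,t|<|t|/2\}$. On $\Gamma$, we have $\mathrm{Re}\,t^2>|t|^2/2$. Choose a smooth function $\kappa$ on $\C^k\setminus\{0\}$ that is positively homogeneous of degree $0$, equal to $1$ on $\Gamma$, and supported where $\mathrm{Re}\,t^2>0$. Put
\[
s(t)=\kappa(t)\,t/t^2+(1-\kappa(t))\,\bar t/|t|^2 .
\]
Then $s\cdot t=1$, and $s$ is homogeneous of degree $-1$ and \emph{holomorphic on} $\Gamma$. On $\C^k_z\times\C^k_w$, consider the forms $\mathsf s=(2\pi i)^{-1}\sum s_j\,\mathrm{d}t_j$, $\mathsf q=(2\pi)^{-1}\sum\tau_j(y)\,\mathrm{d}t_j$, and
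\[
\mathcal K=e^{i\tau(y)\cdot t}\sum_{l=0}^{k-1}\mathsf s\wedge(\db\mathsf s)^l\wedge\frac{(-\db\mathsf q)^{k-1-l}}{(k-1-l)!}.
\]
The weighted Koppelman formula~\cite{BA,And} states that
\[
\db\mathcal K=[\Delta]-e^{i\tau(y)\cdot t}(-\db\mathsf q)^k/k!,
\]
where $[\Delta]$ is the current of integration over the diagonal. (Let $\nabla$ be contraction with $2\pi i\sum t_j\partial/\partial t_j$ minus $\db$. The formula is the product of the Cauchy--Fantappi\`e identity $\nabla\sum_l\mathsf s\wedge(\db\mathsf s)^l=1-[\Delta]$ and the $\nabla$-closed form $e^{\nabla\mathsf q}$, taken in top degree.)

We identify vectors $v$ with $(0,k-1)$-forms so that $\db v$ corresponds to $\dv v$. The form $\db\mathsf q$ contains no $\mathrm{d}\bar w_j$. Hence neither $(\db\mathsf q)^k$ nor the term $l=0$ of $\mathcal K$ contributes to an integral against $v(w)$. If $v$ has compact support, we therefore obtain
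\begin{equation}\label{kop}
v=\db Av+\tilde v,\qquad\tilde v(z)=Bu(z)+\sum_jb_j(y)I_j(z),\qquad I_j=\int F_ju\dd\lambda(w).
\end{equation}
Here $F_j=e^{i\tau(y)\cdot t}s_j(t)$, and the vectors $b_j$ are $O((1+|\tau'|)^k)$. The integral operators $A$ and $B$ come from the terms $l\ge1$ and are absent for $k=1$. Their kernels vanish for $t\in\Gamma$ and are bounded by
\[
C(1+|\tau'(y)|)^k|e^{i\tau(y)\cdot t}|(1+|t|^{1-2k}).
\]

Fix $z$ and numbers $r\ge1$ and $\Lambda\ge0$. Let $\chi=\chi_0(t/r)$ and
\[
G_j=F_j-e^{i\tau(y)\cdot t}\,t_j\,\frac{1-e^{-\Lambda t^2/r^2}}{t^2}.
\]
The subtracted function is entire in $w$, so its integral against $\dv(\chi v)$ is zero. Writing $u=\dv(\chi v)+\dv((1-\chi)v)$, we find
\begin{equation}\label{I}
I_j=\int\bigl[G_j\chi u+G_j\,v\cdot\db\chi-(1-\chi)\,v\cdot\db F_j\bigr]\dd\lambda(w),
\end{equation}
where derivatives are taken in $w$. The last term vanishes for $t\in\Gamma$. For $|t|\le2r$, we have $|G_j|\le Ce^{8\Lambda}|e^{i\tau\cdot t}|/|t|$. On $\Gamma$, we have $G_j=F_je^{-\Lambda t^2/r^2}$, so $|G_j|\le2e^{-\Lambda/2}|e^{i\tau\cdot t}|$ there if $|t|\ge r$. With Lemma~\ref{ltau}, this gives
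\begin{multline}\label{master}
|\tilde v(z)|\le Ce^{-\Omega(p|y|)}\Bigl[r^{2k}e^{8\Lambda}\sup_{|t|\le2r}g_0(w)+r^{2k}e^{-\Lambda/2}\sup_{|t|\le2r}g(w)\\
+e^{8\Lambda}\int_{t\notin\Gamma,\,|t|\ge r}g(w)\dd\lambda(w)\Bigr],
\end{multline}
where $C$ does not depend on $z$, $r$, or $\Lambda$.

\emph{Step 2. Removing the support condition.} If $t\notin\Gamma$, then $|w|\le3|z|+2|y'|$, so $|w|\ge6|z|$ implies $|y'|\ge|w|/4$. By~\eqref{g},
\begin{equation}\label{tail}
\int_{t\notin\Gamma}g(w)\dd\lambda(w)\le C(1+|z|)^{2k}e^{M(6|z|/N)} .
\end{equation}
Apply Step~1 to $\chi_0(\cdot/R)v$ and let $R\to\infty$. By \eqref{tail} and dominated convergence, the terms $Av$, $Bu$, and~\eqref{I} converge pointwise and locally boundedly. The limit of~\eqref{I} is again independent of $r$ and $\Lambda$. We obtain a locally bounded $\tilde v$ with $v=\db Av+\tilde v$. Thus $\dv\tilde v=u$, and \eqref{master} holds for all $z$, $r$, and $\Lambda$.

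\emph{Step 3. Estimates.} With $r=1$ and $\Lambda=0$, inequalities \eqref{master} and~\eqref{tail} yield
\[
|\tilde v(z)|\le C\exp\bigl(M(|z|/2n)-\Omega(p|y|)\bigr).
\]
Since $M(|z|/2n)\le M(|x|/n)+\Omega(a|y|)+C$, this proves the bound in~\eqref{goal} for $x\in K^{(n)}$. By the choice of $p$, it also proves it for $|y|\ge|z|/64n$. For bounded $z$, there is nothing more to prove.

It remains to consider $x\notin K^{(n)}$, $|y|<|z|/64n$, and $|z|\ge16n$. Take
\begin{equation}\label{par}
r=|z|/16n,\qquad\Lambda=2\Omega((n+2a+1)|z|).
\end{equation}
If $|t|\le2r$, then $|z|/2\le|w|\le2|z|$, and $x'\notin K^{(2n)}$ by~\eqref{sep}. If $t\notin\Gamma$ and $|t|\ge r$, then $|y'|\ge|t|/2-r/4\ge|t|/4$ and $|w|\le17n|t|$. In this case $|y'|\ge|w|/68n$ and $|w|\ge|z|/64n$. Now \eqref{g} and~\eqref{master} give
\begin{equation}\label{small}
|\tilde v(z)|\le C|z|^{2k}\bigl[e^{8\Lambda-\Omega(N|z|/128n)}+e^{M(2|z|)-\Lambda/2}\bigr]\le Ce^{-\Omega(n|z|)},
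\end{equation}
provided that $N/128n\ge17(n+2a+1)$. This establishes~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tL}]
By Lemma~\ref{lkey}, the morphism from $H_n(K)$ onto its image in $H_n$ is an equivalence. This gives (L1). It also shows that $\bu\in\cH^\Omega_M(\R^k)$ is carried by $K$ if and only if each $\bu_n$ has a representative in $E_n(K)$.

Every $\bu\in\cH^\Omega_M(K)$ is represented by a single function in $E_\infty(K)=\bigcap_nE_n(K)$. Indeed, if $u_n$ represents $\bu_n$, then $u_{n+1}-u_n=\dv w_n$ with $w_n\in E_n(K)^k$. For $g_n$ given by Lemma~\ref{ML}, the function $u_n-\dv g_n$ does not depend on $n$.

Let $K_1,K_2$ be closed cones. Choose smooth functions $\chi_n(x)$ that for $|x|\ge1$ are homogeneous of degree $0$, equal to $1$ on $K_1^{(4n)}$, and supported in $K_1^{(2n)}$. We have $(K_1\cup K_2)^{(m)}=K_1^{(m)}\cup K_2^{(m)}$. By compactness of the sphere, $K_1^{(m)}\cap K_2^{(m)}\subset(K_1\cap K_2)^{(2n)}$ for large $m$. Hence \eqref{psi} gives, for large $m$,
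\begin{gather}
\chi_nE_m(K_1\cup K_2)\subset E_n(K_1),\qquad(1-\chi_n)E_m(K_1\cup K_2)\subset E_n(K_2),\label{split}\\
E_m(K_1)\cap E_m(K_2)\subset E_n(K_1\cap K_2).\label{cap}
\end{gather}

Let $u\in E_\infty(K_1\cup K_2)$. By~\eqref{split}, we can apply Lemma~\ref{ML} to $w_n=(\chi_{n+1}-\chi_n)u$ in the spaces $E_n(K_1)\cap E_n(K_2)$. Then $u_1=\chi_nu-g_n$ does not depend on $n$. It lies in $E_\infty(K_1)$, and $u-u_1\in E_\infty(K_2)$. This proves (L3).

Next let $u_i\in E_\infty(K_i)$, $i=1,2$, represent the same $\bu\in\cH^\Omega_M(\R^k)$. By (L1), $u_1-u_2\in\dv E_l(K_1\cup K_2)^k$ for all $l$. By~\eqref{split}, for every $m$ there are $v_i\in E_m(K_i)^k$ with $u_1-\dv v_1=u_2-\dv v_2$. By~\eqref{cap}, this function lies in $E_n(K_1\cap K_2)$ for large $m$. So $K_1\cap K_2$ carries $\bu$. Now let $K$ be the intersection of an arbitrary family of carrier cones of $\bu$. For each $n$, compactness provides a finite intersection $K'\subset K^{(2n)}$ of its members. Then $E_{3n}(K')\subset E_n(K)$ by~\eqref{sep}, so $\bu_n$ has a representative in $E_n(K)$. This proves (L2).

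The function $\rho$ defines a nonzero element of $\cH^\Omega_M(\{0\})$, as pairing with $1$ shows. By (L1), this settles the last claim for $K=\{0\}$. For $K\ne\{0\}$, choose a sequence of unit vectors $e_j\in K$ having every unit vector of $K$ as a subsequential limit. Set $z^j=4^je_j$ and $u=\sum_j\rho(\cdot-z^j)\in E_\infty(K)$. Suppose its class is carried by a cone $K'\not\supset K$. For some $n$, infinitely many $z^j$ lie outside $K'^{(n)}$. For such a point $z=z^j$, define $r,\Lambda$ by~\eqref{par} and put $f(w)=\chi_0(t/r)e^{-\Lambda t^2/r^2}$, where $t=z-w$. Write $u=u'+\dv v$ with $u'\in E_m(K')$, $v\in E_m^k$, and $m$ large. For large $j$, the mean value property gives
\[
1=\int uf\dd\lambda=\int(u'f-v\cdot\db f)\dd\lambda .
\]
The estimates leading to~\eqref{small} bound the last integral by $Ce^{-\Omega(n|z^j|)}$, a contradiction. So $K$ is the smallest carrier cone of this class, which is in particular nonzero.
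\end{proof}

\section{Duals of test function spaces}\label{s6}

We call a closed cone $K$ \emph{regular} if for every $n$ there are $l\ge n$ and a plurisubharmonic function $\sigma$ with $-\phi_{K,n}\le\sigma\le-\phi_{K,l}+C$.

\begin{lem}\label{ldual}
If $K$ is regular, then $j_K$ is bijective.
\end{lem}

\begin{proof}
We omit $K$ from the notation and show that $H_n\to X_n'$ is an equivalence. Let $Y_n$ be the Hilbert space of entire $f$ with $fe^{\phi_n}\in L^2$. By \eqref{shift} and the mean value inequality, the inclusions $X_n\subset Y_{2n}$ and $Y_n\subset X_{2n}$ are continuous.

A functional in $X_{8n}'$ is given on $Y_{4n}$ by integration against some $g$ with $ge^{-\phi_{4n}}\in L^2$. On $X_n$, it is then also given by $g*\rho\in E_n$. So the cokernels are negligible.

Now let $\sigma$ be plurisubharmonic with $-\phi_{4n}\le\sigma\le-\phi_l+C$, where $l\ge4n$, and let $u\in E_{4l}$ annihilate $X_{4l}$. For $f\in C_0^\infty(\C^k)$, H\"ormander's theorem~\cite[Theorem~4.4.2]{H90} gives $g$ with $\db g=\db f$ and
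\[
\int|g|^2e^{-2\sigma}(1+|z|^2)^{-2}\dd\lambda\le\int|\db f|^2e^{-2\sigma}\dd\lambda .
\]
Thus $\|ge^{\phi_{2l}}\|_2\le C\|e^{\phi_{4n}}\db f\|_2$ and $f-g\in Y_{2l}\subset X_{4l}$. Consequently,
\[
\Bigl|\int uf\dd\lambda\Bigr|=\Bigl|\int ug\dd\lambda\Bigr|\le C\|e^{\phi_{4n}}\db f\|_2 .
\]
By the Hahn--Banach theorem, $u=\dv v$ with $ve^{-\phi_{4n}}\in L^2$. Lemma~\ref{lreg} shows that the class of $u$ in $H_n$ is zero.
\end{proof}

We borrow two facts from Smirnov~\cite[Sec.~3]{Sm07}. First, if $W^\Omega_M(\R^k)\ne0$, then all closed cones are regular (Corollary~2 there). Second, for every cone $U$ there is a plurisubharmonic function $P_U$ with
\begin{equation}\label{PU}
\delta_U(x)+|y|\le P_U(z)\le C(\delta_U(x)+|y|).
\end{equation}
It is obtained by taking the regularized supremum of the functions $\sigma_R$ in Lemma~6 there, adding $|y|$, and multiplying by a constant.

For proper cones we need one more ingredient, which is proved in Appendix~\ref{appA}. For $z\in\C$, let $d(z)$ be the distance from $z$ to $[0,\infty)$, and let $x_+=\max(x,0)$.

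\begin{lem}\label{lsub}
If \eqref{C} holds, then there are $A\ge1$ and a subharmonic function $g$ on $\C$ such that
\[
-M(Ax_+)-C\le g(z)\le-M(x_+/A)+\Omega(Ad(z))+C .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{tW}]
Part (a) follows from Lemma~\ref{ldual} and the first fact above.

(b) Let $K$ be proper. It is enough to check regularity for large $n$. Then there are a unit vector $e$ and $c\in(0,1]$ with $e\cdot x\ge c|x|$ on $U=K^{(n)}$. It follows that $e\cdot x\ge c|x|-2\delta_U(x)$ everywhere, whence
\[
d(e\cdot z)\le2\delta_U(x)+|y|,\qquad c|x|\le(e\cdot x)_++2\delta_U(x).
\]
The function $\sigma(z)=g(e\cdot z/An)+\Omega(nP_U(z))+C$ is plurisubharmonic. It majorizes $-\phi_{K,n}$ by Lemma~\ref{lsub} and~\eqref{PU}. We also have
\[
-M\bigl((e\cdot x)_+/A^2n\bigr)\le-M(c|x|/2A^2n)+\Omega(2a\delta_U(x))+C,
\]
so $\sigma\le-\phi_{K,l}+C$ for large $l$. Thus $K$ is regular and $j_K$ is bijective. The statement about arbitrary cones follows from Theorem~\ref{tL} and~\eqref{glue}.

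(c) Let $K\ne\{0\}$ and $0\ne F\in X_n(K)$; we derive~\eqref{Cd}. Since $K^{(n)}$ has interior points, it contains a unit vector $e$ for which $f(z)=F(ze)$, $z\in\C$, is not identically zero. After multiplying $f$ by a constant, we have
\[
\log|f(z)|\le-M(x_+/n)+\Omega(2nd(z)).
\]
Let $x_j$ be the least $x\ge0$ such that $\log|f|\le-2^j$ on $[x,\infty)$. The sequence $x_j$ is nondecreasing, $x_j\le nr_j$, and $x_j>0$ from some index $j_0$ on.

Consider the disc with center $x_0$ and radius $2h$, slit along $[x_0,x_0+2h)$. On $[x_0-h,x_0)$, the harmonic measure of the slit is at least an absolute constant $\theta>0$. Fix $\nu$ with $2^\nu\theta\ge2$, and take $x_0=x_{j+\nu}$ and $h=h_j/4n$. Then $\log|f|\le2^j$ in the disc and $\log|f|\le-2^{j+\nu}$ on the slit. By the two constants theorem, $\log|f|\le-2^j$ on $[x_0-h,x_0]$. Hence $h_j\le4n(x_{j+\nu}-x_j)$ for $j\ge j_0$. Summation gives
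\[
h_{j_0}+\dots+h_j\le4n\nu\,x_{j+\nu}\le4n^2\nu2^\nu r_j,
\]
which implies~\eqref{Cd}.
\end{proof}

\section{Conclusion}\label{s7}

The Fourier isomorphism depends only on the convexity of the weights, and localization requires only the inequality~\eqref{adm}. Condition~\eqref{C} decides whether the resulting space can be recovered from test functions over proper cones.

The results also apply to hyperfunctions of restricted growth. For finite superlinear $M$, the space $\cH^\iota_M(\R^k)$ is defined like $\cH^\iota_\iota(\R^k)=\mathcal B(\R^k)$, but with the bounds $e^{M(|x|/n)}$ imposed on representatives. It is the Fourier image of the space of the admissible pair $(M_*,s)$ and is therefore nonzero, however fast $M$ grows. By contrast, the corresponding test function space on the line is nontrivial only if $M$ grows at most exponentially~\cite{DV}. We have treated carrier cones only for admissible pairs, which is the setting of the conjecture. We have not determined for which of the remaining pairs $\cH^\Omega_M(\R^k)$ is nonzero.

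\appendix

\section{Proof of Lemma~\ref{lsub}}\label{appA}

We use the notation of Remark~\ref{rex}. The sign $\asymp$ means that the ratio of two quantities lies between positive constants independent of $j$. The function $g$ will be comparable to $-2^j$ on the $j$th of a sequence of adjacent intervals, and we first choose their lengths $w_j$.

Let $b_j=r_j+h_0+\dots+h_j$, so that $b_j\asymp r_j$ by~\eqref{Cd}. The numbers $t_j=\log(b_j/b_{j-1})$, $j\ge1$, are positive and bounded. Set $a_0=0$ and
\[
w_j=b_j\sum_{i\ge1}2^{-|i-j|/2}t_i,\qquad a_j=w_1+\dots+w_j,\qquad j\ge1 .
\]
Then $w_{j+1}\asymp w_j$ and
\begin{equation}\label{A1}
h_j\le b_j-b_{j-1}\le t_jb_j\le w_j .
\end{equation}
In particular, $a_j\ge b_j-b_0$. For any $R$, the indices $i\ge1$ with $R/2<b_i\le R$ form an interval $J$. Both $\sum_{i\in J}t_i$ and $\sum_{i\in J,\,l\notin J}2^{-|i-l|/2}$ are bounded independently of $R$, so $\sum_{i\in J}w_i\le CR$. Summing over $R=b_j,b_j/2,\dots$, we find that $a_j\asymp b_j\asymp r_j$.

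We claim that
\begin{equation}\label{A2}
2^jD\min(D,b_j)\le w_j^2\,\Omega(6D),\qquad D\ge w_j .
\end{equation}
Let first $w_j\le D\le b_j$, and choose $\nu\ge0$ with $2^\nu\le(D/w_j)^2<2^{\nu+1}$. Then
\[
t_j+\dots+t_{j+\nu}\le2^{\nu/2}w_j/b_j\le D/b_j\le1 .
\]
Therefore $b_{j+\nu}\le3b_j$ and $h_{j+\nu}\le t_{j+\nu}b_{j+\nu}\le3D$. This gives $2^j(D/w_j)^2\le2\Omega(h_{j+\nu})\le\Omega(6D)$, as claimed. If $D=w_j>b_j$, then \eqref{A2} follows from $2^j\le\Omega(w_j)$. So \eqref{A2} holds at $D=\max(w_j,b_j)$, and it extends to larger $D$ because $\Omega(6D)/D$ is nondecreasing.

Choose smooth functions $0\le\beta_j\le1$, $j\ge1$, supported in $[a_{j-1},a_{j+1}]$, such that $\beta_j+\beta_{j+1}=1$ on $[a_j,a_{j+1}]$ and $|\beta_j''|\le Cw_j^{-2}$. Let $\gamma\in C_0^\infty(\R)$ satisfy $0\le\gamma\le1$ and $\gamma(y)=1-Ly^2$ near $0$. Put
\[
g_0(z)=-\sum_j2^j\beta_j(x)\gamma(y/w_j).
\]
Consider the strip $a_j\le x\le a_{j+1}$, $j\ge1$. There $|\partial_x^2g_0|\le C2^jw_j^{-2}$, and $\partial_y^2g_0\ge cL2^jw_j^{-2}$ for small $|y|/w_j$, with $c$ and $C$ independent of $L$. Fix a large $L$ and then a small $\varepsilon$ so that $\Delta g_0\ge0$ and $g_0\le-2^{j-1}$ in the part $|y|\le\varepsilon w_j$ of every such strip. In the rest of the strip, $g_0\le0$ and $2^j\le\Omega(|y|/\varepsilon)$ by~\eqref{A1}. Also, $g_0\ge-2^{j+1}$ in the whole strip. Since $a_j\asymp r_j$, the function $g_0$ satisfies both inequalities of the lemma.

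Outside a compact set, $\Delta g_0$ can be negative only on the sets
\[
\Pi_j=\{a_j\le x\le a_{j+1},\ \varepsilon w_j\le|y|\le Cw_j\},
\]
where $\Delta g_0\ge-C2^jw_j^{-2}$. To correct this, put
\[
q_j(z)=\sqrt{a_j}\,\bigl|\mathrm{Im}\sqrt{z+a_j}\bigr|/w_j .
\]
This continuous function vanishes on $[-a_j,\infty)$ and is harmonic elsewhere. We have $|\mathrm{Im}\sqrt z|\asymp d(z)/\sqrt{|z|}$. Hence $q_j\asymp1$ and $|\nabla q_j|\asymp1/w_j$ on $\Pi_j$. Moreover, $d(z+a_j)\le d(z)$, and $|z+a_j|\ge a_j/2$ if $d(z)\le a_j/2$. It follows that
\begin{equation}\label{A3}
w_j^2q_j(z)^2\le Cd(z)\min(d(z),b_j),\qquad z\in\C .
\end{equation}
Let $\kappa$ be a smooth convex function on $[0,\infty)$ that vanishes near $0$, satisfies $0\le\kappa(t)\le t$, and has $\kappa''>0$ on a compact interval containing all the sets $q_j(\Pi_j)$. Then $\kappa(q_j)$ is smooth. Its Laplacian $\kappa''(q_j)|\nabla q_j|^2$ is nonnegative everywhere and at least $cw_j^{-2}$ on $\Pi_j$.

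Let $D=C_1d(z)$ with a large constant $C_1$. If $\kappa(q_j(z))\ne0$, then \eqref{A3} gives $w_j\le D$ and $w_j^2q_j^2\le D\min(D,b_j)$. By \eqref{A1} and~\eqref{A2}, we then have $2^j\le\Omega(D)$ and $2^jq_j\le(2^j\Omega(6D))^{1/2}$. So the series $g_1=\sum_j2^j\kappa(q_j)$ is locally finite, and summing a geometric progression gives $0\le g_1\le C\Omega(6D)$.

For large $C_2$, the function
\[
g=g_0+C_2g_1+C_2\log(1+|z|^2)
\]
is subharmonic, the last term taking care of the exceptional compact set. It inherits the lower bound from $g_0$. Since $|z|\le x_++d(z)$, the upper bound holds after increasing $A$. \qed

\section{Proof of Theorem~\ref{tB}}\label{appB}

We use Sato's definition $\mathcal B(\R^k)=H^k_{\R^k}(\C^k;\cO)$. For the pair $(\iota,\iota)$, the space $E_n$ consists of the smooth functions on $\{|x|<n\}$ that have bounded derivatives and vanish for $|y|>1/n$. Let
\[
O_n=\{z:\mathrm{Re}\,z^2<n^2\},\qquad Z_n=\{z\in O_n:|y|\le1/n\}.
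\]
We have $\{|x|<n\}\subset O_n$ and $Z_n\subset\{|x|<n+1\}$. So, up to extension by zero, $(E_n)$ interlaces with the sequence of spaces of smooth functions on $O_n$ supported in $Z_n$. We use the latter to define $H_n$.

The groups $H^q_{Z_n}(O_n;\cO)$ are computed by the mapping cone of the restriction of the Dolbeault complex from $O_n$ to $O_n\setminus Z_n$. The kernel of this restriction has top cohomology $H_n$. Its cokernels are negligible, because a form on $O_{n+1}\setminus Z_{n+1}$ can be extended from $O_n\setminus Z_n$ to $O_n$ by a cutoff in $y$. By the long exact sequence, $H_n\to H^k_{Z_n}(O_n;\cO)$ is an equivalence.

The open sets $O_n$ and $O_n\setminus Z_n$ increase to $\C^k$ and $\C^k\setminus\R^k$. Restrictions in a flabby resolution of $\cO$ are surjective, so we have the Milnor exact sequence
\[
0\to{\varprojlim}^1H^{k-1}_{Z_n}(O_n;\cO)\to\mathcal B(\R^k)\to\varprojlim H^k_{Z_n}(O_n;\cO)\to0 .
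\]
Now $Z_n=L\setminus L'$ for the polynomially convex compact sets
\[
L=\{|x|\le n+1,\ |y|\le1/n\},\qquad L'=L\cap\{|e^{-z^2}|\le e^{-n^2}\}.
\]
For any polynomially convex compact set $L$, the Martineau--Harvey theorem (see~\cite{Mor}) states that $H^q_L(\C^k;\cO)$ vanishes for $q\ne k$ and is naturally dual to $\cO(L)$ for $q=k$. The Oka--Weil theorem then shows that $H^k_{L'}\to H^k_L$ is injective. The exact sequence $H^{k-1}_L\to H^{k-1}_{L\setminus L'}\to H^k_{L'}\to H^k_L$ gives $H^{k-1}_{Z_n}(O_n;\cO)=0$. Thus $\mathcal B(\R^k)\simeq\cH^\iota_\iota(\R^k)$.

Let $V=\{y:\epsilon_jy_j>0\text{ for all }j\}$, $\epsilon_j=\pm1$, be an orthant, and let $F$ be holomorphic in $\R^k+iV$. The boundary value of $F$ is the class of the \v Cech cocycle on $(\C\setminus\R)^k$ equal to $\epsilon_1\cdots\epsilon_kF$ on $\R^k+iV$ and to $0$ elsewhere. A Dolbeault representative is obtained by multiplying this cocycle by $\db\chi(y_1)\wedge\dots\wedge\db\chi(y_k)$, where the even function $\chi$ vanishes near $0$ and equals $1$ outside a small interval. We normalize the isomorphism by absorbing a constant factor depending only on $k$. Then the $n$th component of the boundary value is represented by
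\begin{equation}\label{bv}
F(z)\omega(y),
\end{equation}
where $\omega=\prod\epsilon_j\chi'(y_j)$ on $V$ and $\omega=0$ elsewhere. Here $\omega\in C_0^\infty(V\cap\{|y|<1/n\})$ and $\int\omega\dd y=1$.

Finally, let $\Omega(s)=M(s)=s$. By (L3), it suffices to compare the two Fourier transformations on an element carried by a closed orthant $\bar V$. Represent it by $u\in E_\infty(\bar V)$. Its Laplace transform is $F(\zeta)=\int u(z)e^{iz\cdot\zeta}\dd\lambda(z)$, $\eta\in V$. For $\eta$ in the support of $\omega$, we have $x\cdot\eta\ge c|x|$ on a conic neighborhood of $\bar V$. By~\eqref{psi}, the function $U(z,\eta)=u(z)\omega(\eta)$ therefore belongs to $D_n$. We have $\pi U=u$ and $\hat\pi U=F(\zeta)\omega(\eta)$. Since $n$ is arbitrary, \eqref{bv} shows that $\cF$ takes the class of $u$ to the boundary value of $F$. \qed

\end{document}
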